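\documentclass[amsmath,amssymb,preprint]{revtex4}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}

\title{N\'eel--Bloch Interactions of Parametrically Driven Dark Solitons\\ at Arbitrary Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stability of the Bloch--N\'eel complexes of the undamped parametrically driven nonlinear Schr\"odinger equation, for all separations and all driving strengths at which they exist. Every asymmetric complex is proved to have exactly one unstable mode. Its growth rate at large separation is found in closed form, together with the masses of both walls. The symmetric complex, previously regarded as stable, has no unstable eigenvalue but is nonlinearly unstable. The shortest time in which a perturbation of size $\delta$ can destroy it is of order $\delta^{-1/2}$.
\end{abstract}

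\maketitle

\section{Introduction}

The parametrically driven nonlinear Schr\"odinger equation
\begin{equation}
i\Psi_T+\tfrac12\Psi_{XX}+\Psi-|\Psi|^2\Psi=h\Psi^*
\label{NLS}
\end{equation}
models Faraday waves in wide channels and magnetisation waves in easy-plane ferromagnets, when losses can be neglected \cite{BWZ}. For $0<h<\frac13$ it has two kinds of dark soliton, the N\'eel wall and the Bloch wall. It also has an explicit family of motionless Bloch--N\'eel complexes, or bubbles, labelled by a separation parameter $s$ \cite{BW05}.

Barashenkov and Woodford \cite{BW07} showed that the interaction of the two walls is encoded in the unstable mode of the bubble. They constructed this mode for $|s|\gg1$ by formal matched asymptotics. They found that the walls move in the same or in opposite directions, according to their order and chirality. Their eigenvalue formula contains the masses of the walls, whose signs and relative size were read off a numerically computed curve.

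To our knowledge, the only information on the growth rates at finite $s$ is numerical \cite{BWZ,BW07}. It indicates one real pair of eigenvalues for $s\ne0$ and none for $s=0$. On this basis the symmetric bubble, $s=0$, was identified as the only stable one \cite{BWZ}.

More is known about the static energy, which Eq.~(\ref{NLS}) shares with the Montonen--Sarker--Trullinger--Bishop field theory. The Bloch wall minimises it \cite{WB08}, and conjugate-point arguments show that the bubbles are saddle points \cite{Ito,Guilarte,Alonso}. This does not decide stability under the Schr\"odinger dynamics: the N\'eel wall is also a saddle point, yet it has no unstable eigenvalue \cite{BWZ}.

Here we treat all $s$ and all $0<h<\frac13$, and prove the following.
\begin{enumerate}
\item[(i)] For every $s\neq0$ the spectrum off the imaginary axis is a single pair of simple real eigenvalues $\pm\lambda(s)$. For $s=0$ the spectrum is purely imaginary.
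\item[(ii)] The formula of \cite{BW07} for $\lambda$ holds as $|s|\to\infty$ with an exponentially small relative error, and the two masses in it have closed forms. As $s\to0$, $\lambda\simeq\kappa|s|$ with $\kappa>0$.
\item[(iii)] With the displacements of overlapping walls defined as in section \ref{Interp}, the direction rule of \cite{BW07} holds at every nonzero separation.
\item[(iv)] Every bubble is nonlinearly unstable, including the symmetric one. Suitable perturbations of size $\delta$ destroy the symmetric bubble in a time of order $\delta^{-1/2}$, and none can do so in a time of smaller order.
\end{enumerate}
Our main tool is an exact identity. In a frame rotating with the phase of the Bloch wall, the matrix Hessian of the energy is a perfect square plus a scalar Schr\"odinger operator whose spectrum does not depend on $s$.

The paper is organised as follows. Section \ref{Complex} introduces the walls and puts the bubble in a convenient form. In section \ref{Split} we derive the identity and count the eigenvalues, and in section \ref{Rate} we evaluate the growth rate and the masses. Section \ref{Interp} translates the eigenfunction into motions of the walls. The nonlinear decay is the subject of section \ref{Decay}, and section \ref{Concl} contains concluding remarks.

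\section{The walls and the Bloch--N\'eel complex}
\label{Complex}

With $\Psi=i\sqrt{1+h}\,\psi$, $x=\sqrt{1+h}\,X$ and $t=(1+h)T$, Eq.~(\ref{NLS}) reads
\begin{equation}
i\psi_t+\tfrac12\psi_{xx}+(1-|\psi|^2)\psi=\tfrac i2B^2\,{\rm Im}\,\psi,\qquad B=2\sqrt{\frac h{1+h}}\in(0,1).
\label{NLS2}
\end{equation}
We put $c=1-B^2$ and $B=\tanh\beta$. Complex numbers are identified with real 2-vectors, so that $i$ becomes $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The real $L^2$ product and norm are $(\,,)$ and $\|\cdot\|$, and $\|\cdot\|_1$ is the $H^1$ norm. In sections \ref{Split} and \ref{Rate}, constants $C$ and $O$-symbols depend only on $B$.

Equation (\ref{NLS2}) conserves the energy and the momentum,
\[
E=\frac12\int\left[|\psi_x|^2+(1-|\psi|^2)^2+B^2({\rm Im}\,\psi)^2\right]dx,\qquad
P=-2\int{\rm Im}\,\psi\;{\rm Re}\,\psi_x\,dx .
\]
It can be written as $J\psi_t=\frac12E'(\psi)$, and $\delta P=-2(J\psi_x,\delta\psi)$. Linearising about a stationary solution gives
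\begin{equation}
\cH\varphi=\lambda J\varphi,\qquad
2\cH=E''=-\partial_x^2-V+4\psi\psi^{T}+{\rm diag}(0,B^2),
\label{EV}
\end{equation}
where $V=2(1-|\psi|^2)$. The essential spectrum of $\cH$ is $[B^2/2,\infty)$.

The N\'eel wall and the right-handed Bloch wall are
\[
\psi_N=-\tanh x,\qquad \psi_B=\tanh Bx+i\sqrt c\,\sech Bx ,
\]
and we denote their operators by $\cH_N$ and $\cH_B$. The mass of a wall is $dP/dv$ at zero velocity. Differentiating the travelling-wave equation with respect to $v$ gives
\begin{equation}
m_j=2(J\psi_j',\Lambda_j^\infty),\qquad \cH_j\Lambda_j^\infty=J\psi_j',\qquad j=N,B.
\label{massdef}
\end{equation}

Let $q=(q_N,q_B)$, $s=\frac12(q_B-q_N)$, $a=x-q_N$ and $b=B(x-q_B)$. In hyperbolic functions, the bubble of \cite{BW05,BW07} is
\begin{equation}
\psi_q=\frac{\sinh a\sinh b-B\cosh a\cosh b+ic\sinh a}{D},\qquad D=\cosh a\cosh b-B\sinh a\sinh b .
\label{bubble}
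\end{equation}
For $s\gg1$ it consists of $\psi_N$, centred at $a=-\beta$, and $\psi_B$, centred at $b=\beta$. For $s<0$ the Bloch wall is on the left. We write $\psi_0$ for the symmetric bubble, $q=0$.

The left-handed bubbles $\psi_q^*(x)=\psi_{-q}(-x)$ are mirror images of (\ref{bubble}) and need no separate analysis. The symmetry $\psi(x,t)\to\psi^*(-x,-t)$ of Eq.~(\ref{NLS2}) takes $\psi_q$ to $\psi_{-q}$.

We now introduce
\[
w=\tanh b,\quad S=\sech b,\quad \mu=BS,\quad \chi=\frac{\cosh b}D,\quad \rho=-\frac{\chi'}\chi,\quad I={\rm Im}\,\psi_q .
\]
Since $D'=c\sinh a\cosh b$, we have $\rho=c\sinh a\cosh b/D-Bw$. Substitution then shows that
\begin{equation}
\psi_q=(\rho+i\mu)e^{i\vartheta},\qquad e^{i\vartheta}=w+iS,\qquad \vartheta'=-\mu,\qquad \mu'=-Bw\mu .
\label{frame}
\end{equation}
The function $1/\chi=\cosh a-Bw\sinh a$ solves $y''=(1-2\mu^2)y$. Therefore
\begin{equation}
\rho'=1-\rho^2-2\mu^2,\qquad V=2\rho'+2\mu^2=2c\chi^2+2B^2I^2/c ,
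\label{Riccati}
\end{equation}
where the last expression for $V$ follows directly from (\ref{bubble}). In particular, for all $s$,
\begin{equation}
0<V\le2,\quad |\rho|\le1,\quad \int V\,dx=4+4B,\quad \frac1{1+B}\le\chi\cosh a\le\frac1{1-B}.
\label{bounds}
\end{equation}

The derivatives $Z_j=-\partial\psi_q/\partial q_j$ are zero modes of $\cH$. They add up to $\psi_q'$, and (\ref{frame})--(\ref{Riccati}) give
\begin{equation}
Z_N=c\chi^2e^{i\vartheta},\qquad Z_B=\left(B^2I^2/c-iBI\right)e^{i\vartheta}.
\label{Z}
\end{equation}

\section{Splitting of the zero modes}
\label{Split}

\subsection{Completing the square}

Let $\varphi=(f_1+if_2)e^{i\vartheta}$. By (\ref{EV}) and (\ref{frame}),
\begin{multline*}
2(\varphi,\cH\varphi)=\int\big[(f_1'+\mu f_2)^2+(f_2'-\mu f_1)^2-V(f_1^2+f_2^2)\\
+4(\rho f_1+\mu f_2)^2+B^2(Sf_1+wf_2)^2\big]dx .
\end{multline*}
We integrate the term $-2\mu f_1f_2'$ by parts, after which the cross terms add up to $4\mu f_2(f_1'+2\rho f_1)$. The coefficient of $f_2^2$ is $4\mu^2+B^2-V$. The coefficient of $f_1^2$ is $4\rho^2+2\mu^2-V=4\rho^2-2\rho'$. Hence
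\begin{equation}
2(\varphi,\cH\varphi)=\|g\|^2+(f_2,Lf_2),\qquad g=Kf_1+2\mu f_2,
\label{square}
\end{equation}
where
\[
K=\partial_x+2\rho,\qquad L=-\partial_x^2+B^2-V .
\]
The rotation commutes with $J$, so the eigenvalue problem (\ref{EV}) becomes
\begin{equation}
K^*g=-2\lambda f_2,\qquad Lf_2+2\mu g=2\lambda f_1 .
\label{EV2}
\end{equation}

The spectrum of $L$ is found by a Darboux transformation \cite{Crum}. With $Q=\partial_x+\rho$, Eq.~(\ref{Riccati}) gives
\begin{equation}
L=Q^*Q-c,\qquad \tilde L\equiv QQ^*-c=-\partial_x^2+B^2-2B^2\sech^2b .
\label{Darboux}
\end{equation}
The P\"oschl--Teller operator $\tilde L$ has the zero mode $S$, and the rest of its spectrum is $[B^2,\infty)$. Thus, for every $s$, the spectrum of $L$ consists of $[B^2,\infty)$ and two simple eigenvalues, $-c$ and $0$. The eigenfunctions are $\chi$ and $Q^*S=\rho S+\mu w=I$. We also note that
\[
Q\chi=0,\qquad QI=cS,\qquad Q\chi^2=\tfrac12(\chi^2)',\qquad \|I\|^2=c\|S\|^2=2c/B .
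\]

The operator $K$ maps $H^1$ onto $L^2$, and its kernel is spanned by $\chi^2$. So $g$ and $f_2$ in (\ref{square}) can be prescribed independently. Consequently, \emph{$\cH$ has exactly one negative eigenvalue, and its kernel is spanned by $Z_N$ and $Z_B$.}

Let $G$ be the inverse of $\cH$ on $(\ker\cH)^\perp$, extended by zero to the kernel. We shall need the fact that
\begin{equation}
\|G\|\le C\quad\mbox{uniformly in } s.
\label{G}
\end{equation}
To see this, write the equation $2\cH\varphi=(F_1+iF_2)e^{i\vartheta}$ as $K^*g=F_1$, $Lf_2=F_2-2\mu g$. Adding zero modes to $\varphi$, we can arrange that $f_2\perp I$ and $f_1(q_N)=0$. Then
\[
g=\chi^{-2}\int_x^{\pm\infty}\chi^2F_1\,dy\quad(\pm a>0),\qquad f_1=\chi^2\int_{q_N}^x\chi^{-2}(g-2\mu f_2)\,dy .
\]
By (\ref{bounds}), both integral kernels are bounded by $Ce^{-2|x-y|}$. The inverse of $L$ on $I^\perp$ has norm $\max(c^{-1},B^{-2})$. This proves (\ref{G}).

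Two quantities will control the dynamics, the symplectic product of the zero modes and the mass matrix:
\begin{equation}
\Omega(s)=(JZ_N,Z_B),\qquad M_{jk}(s)=2(JZ_j,GJZ_k).
\label{OM}
\end{equation}
Both are smooth in $s$. By the symmetry $\psi_q\to\psi_{-q}$, $\Omega$ is odd and $M$ is even.

\subsection{Coupling of the zero modes}

From $\partial_s\psi_q=Z_N-Z_B$ we get $dP/ds=4\Omega$. It was noticed in \cite{BWZ} that the real eigenvalues meet at the origin where this derivative vanishes. We show that it vanishes only at $s=0$.

Using (\ref{Z}) and $I=Q^*S$, we obtain
\begin{equation}
\Omega=-Bc\,(\chi^2,I)=\frac{Bc}2(\chi^2,S')=-\frac{B^2c}2\int\frac{\sinh b}{D^2}\,dx .
\label{Om1}
\end{equation}
With $y=x-q_B$ we have $D=D_0\cosh2s+D_1\sinh2s$, where
\[
D_0=\cosh y\cosh By-B\sinh y\sinh By,\qquad D_1=\sinh y\cosh By-B\cosh y\sinh By .
\]
Here $D_0$ is even and $D_1$ is odd, and both are positive for $y>0$. Combining the contributions of $y$ and $-y$ gives
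\begin{equation}
\Omega=B^2c\,\sinh4s\int_0^\infty\frac{D_0D_1\sinh By\;dy}{\left(D_0^2\cosh^22s-D_1^2\sinh^22s\right)^2}.
\label{Om2}
\end{equation}
Therefore \emph{$\Omega(s)$ has the sign of $s$, and $\Omega'(0)>0$.}

\subsection{A spectral inequality}

Denote $L^2$-normalised functions by a hat, and expand $\chi^2$ over the spectrum of $L$:
\[
\chi^2=k_0\hat\chi+k_1\hat I+k_c,\qquad \Gamma=(k_c,L^{-1}k_c).
\]
The function $k_c$ lies in the continuous subspace, and $k_0>0$. We claim that, for all $s$ and $B$,
\begin{equation}
c\,\Gamma<k_0^2 .
\label{key}
\end{equation}

If $y\perp S$, then $(y,\tilde Ly)\ge B^2\|y\|^2$. Since $2\mu^2-B^2\le B^2$, it follows that
\[
\|y'\|^2\le(y,\tilde Ly)+B^2\|y\|^2\le2(y,\tilde Ly).
\]
The function $Qk_c$ is the projection of $\frac12(\chi^2)'$ on $S^\perp$. Hence, for $y\perp S$,
\[
(Qk_c,y)^2=\tfrac14(\chi^2,y')^2\le\tfrac12\|\chi^2\|^2(y,\tilde Ly).
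\]
Taking $y=\tilde L^{-1}Qk_c$ and using (\ref{Darboux}), we find
\[
\|k_c\|^2+c\Gamma=(Qk_c,\tilde L^{-1}Qk_c)\le\tfrac12\|\chi^2\|^2 .
\]
As $\|\chi^2\|^2=k_0^2+k_1^2+\|k_c\|^2$, this is the same as
\[
c\Gamma\le k_0^2+k_1^2-\tfrac12\|\chi^2\|^2 .
\]
Next, $(\chi^2,I)=-\frac12(\chi^2,S')$ and $\|S'\|^2=2B/3$, so $k_1^2\le B^2\|\chi^2\|^2/(12c)$. This proves (\ref{key}) when $B^2<6c$.

When $B^2\ge6c$, we use instead $c\Gamma\le cB^{-2}\|k_c\|^2\le\frac16\|\chi^2\|^2$. It suffices to show that $\int\hat\chi^4<6(\int\hat\chi^3)^2$. By (\ref{bounds}), $\hat\chi^2\le\|\hat\chi\|\,\|\hat\chi'\|\le1$, whence $\int\hat\chi^4\le\int\hat\chi^3$. The equation $L\chi=-c\chi$ and H\"older's inequality give
\[
1\le1+\|\hat\chi'\|^2=\int V\hat\chi^2\le\Big(\int V^3\Big)^{1/3}\Big(\int\hat\chi^3\Big)^{2/3}.
\]
Finally, $\int V^3\le4\int V<32$, so that $\int\hat\chi^3>32^{-1/2}>\frac16$. Q.E.D.

\subsection{Counting the eigenvalues}
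\label{Count}

We use the index theorem and the exponential trichotomy of Lin and Zeng \cite{LZ}, in the following form. Suppose that the form of $\cH$ is bounded on $H^1$, has a finite-dimensional kernel and $n<\infty$ negative directions, and is coercive on a complement of these. Then the spectrum of $J^{-1}\cH$ is symmetric about both axes. Its part off the imaginary axis consists of finitely many eigenvalues, and
\begin{equation}
n_{\rm real}+2n_{\rm compl}+2n_{\rm imag}+n_{\rm zero}=n .
\label{index}
\end{equation}
Here $n_{\rm real}$ and $n_{\rm compl}$ are the total algebraic multiplicities of the positive eigenvalues and of the eigenvalues in the open first quadrant. The number $n_{\rm imag}$ counts the nonpositive directions of $\cH$ on the generalised eigenspaces of the eigenvalues $i\omega$, $\omega>0$. The number $n_{\rm zero}$ counts them on the generalised kernel modulo $\ker\cH$. Moreover, $e^{tJ^{-1}\cH}$ grows at most polynomially in $H^1$ on an invariant complement of the generalised eigenspaces of the off-axis eigenvalues.

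In our case these hypotheses hold with $n=1$.

Let $s\ne0$. The matrix $(Z_j,JZ_k)$ equals $\Omega J$ and is invertible. So the equation $\cH\varphi=J\sum\alpha_kZ_k$ has no solution unless $\alpha=0$. Thus $n_{\rm zero}=0$, and (\ref{index}) forces $n_{\rm real}=1$ and $n_{\rm compl}=0$.

Let $s=0$. Now $\Omega=k_1=0$, and the functions
\[
\Lambda_j=GJZ_j
\]
are two independent generalised eigenvectors, with $2(\Lambda_j,\cH\Lambda_k)=M_{jk}$. Since $JZ_N=ic\chi^2e^{i\vartheta}$, the function $\Lambda_N$ has $g=0$ and $Lf_2=2c\chi^2$. By (\ref{key}),
\[
M_{NN}(0)=4c^2(\chi^2,L^{-1}\chi^2)=4c\,(c\Gamma-k_0^2)<0 .
\]
Therefore $n_{\rm zero}=1$ and $n_{\rm real}=n_{\rm compl}=0$.

Every two-dimensional subspace of $(\ker\cH)^\perp$ contains a direction on which $\cH$ is positive. So $M(0)$ has a positive eigenvalue as well as a negative one:
\begin{equation}
\det M(0)<0 .
\label{detM}
\end{equation}
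Because $(Z_j,J\Lambda_k)=-\frac12M_{jk}$ is invertible, the Jordan chains end at $\Lambda_N$ and $\Lambda_B$. We have arrived at our first result.

\emph{For $s\neq0$, the spectrum of (\ref{EV}) off the imaginary axis consists of two simple real eigenvalues $\pm\lambda(s)$, and zero is a double eigenvalue. For $s=0$, the spectrum is purely imaginary, and zero is a four-fold eigenvalue with two Jordan blocks of length two.}

\section{The growth rate}
\label{Rate}

\subsection{Secular equation}

Write $\varphi=\sum\alpha_kZ_k+\eta$ with $\eta\perp\ker\cH$. Equation (\ref{EV}) with $\lambda\ne0$ is equivalent to the conditions $\eta=\lambda GJ\varphi$ and $(Z_j,J\varphi)=0$. For $|\lambda|\,\|G\|<1$ the first condition determines $\eta$, and the second becomes
\begin{equation}
\lambda\,\mathcal M(\lambda)\alpha=2\Omega J\alpha,\qquad
\mathcal M_{jk}(\lambda)=2\big(JZ_j,(1-\lambda GJ)^{-1}GJZ_k\big).
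\label{secular}
\end{equation}
By (\ref{G}), $\mathcal M=M+O(\lambda)$ uniformly in $s$. The determinant of the system (\ref{secular}) is therefore
\[
\lambda^2\det M+4\Omega^2+O(|\lambda|^3+|\Omega|\lambda^2).
\]
Suppose that $\Omega$ is small and nonzero, and that $\det M$ is negative and bounded away from zero. Then the determinant changes sign at some
\begin{equation}
\lambda=\frac{2|\Omega|}{\sqrt{-\det M}}\,\big[1+O(\Omega)\big].
\label{lam}
\end{equation}
The positive eigenvalue is unique, so this is $\lambda(s)$. To apply (\ref{lam}) at large $s$ we need the masses of the walls.

\subsection{The masses}

Below, $\zeta(2,z)=\sum_{n\ge0}(n+z)^{-2}$.

For the N\'eel wall, $2\cH_N$ is diagonal. Its lower entry is the invertible operator $L=Q^*Q-c$ with $\rho=\tanh x$, and now $\tilde L=B^2-\partial_x^2$. Let $F=\sech^2x$. Then $m_N=4(F,L^{-1}F)$ and $QF=\frac12F'$, so
\[
c\,m_N=(F',\tilde L^{-1}F')-4\|F\|^2=-3\|F\|^2-B^2(F,\tilde L^{-1}F).
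\]
We have $\|F\|^2=\frac43$ and $\int F(x)F(x+r)\,dx=2(r\coth r)''$. Hence
\[
c\,m_N=-4-2B\int_0^\infty e^{-Br}(r\coth r)''\,dr .
\]
Integrating by parts twice and expanding $\coth r$ in exponentials, we obtain
\begin{equation}
m_N=-\frac{4+2B(1-B)+B^3\,\zeta(2,1+\frac B2)}{1-B^2}.
\label{mN}
\end{equation}

For the Bloch wall, let $w=\tanh Bx$ and $S=\sech Bx$ until the end of this subsection. Besides $\psi_B'$, the equation $\cH_Bz=0$ has the solutions
\[
z_\pm=e^{\mp2x}(1\pm Bw)\,\big(w\pm B,\ \sqrt c\,S\big).
\]
Here $z_+$ is the rescaled limit of $Z_N$ as $s\to\infty$ (it appears in \cite{BW07}), and $z_-$ is its mirror image. The solutions decaying at $+\infty$ are spanned by $\psi_B'$ and $z_+$. So the $L^2$ kernel of $\cH_B$ is spanned by $\psi_B'$, and $\Lambda=\Lambda_B^\infty$ in (\ref{massdef}) exists.

The Wronskians $[y,z]=y\cdot z'-y'\cdot z$ are evaluated at infinity:
\[
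[z_+,z_-]=4c^2,\qquad [\psi_B',z_\pm]=0 .
\]
The source $F=J\psi_B'=BS(\sqrt c\,w,S)$ satisfies
\[
\psi_B'\cdot F=0,\qquad z_\pm\cdot F=B\sqrt c\,e^{\mp2x}\,\omega(\pm x),\qquad \omega=(1+Bw)^2S .
\]
For any solution $z$ of $\cH_Bz=0$ we have $[z,\Lambda]'=-2z\cdot F$. In particular $[\psi_B',\Lambda]=0$. Hence at each $x$ the pair $(\Lambda,\Lambda')$ is a combination of the Cauchy data of $\psi_B'$, $z_+$ and $z_-$. The coefficients of $z_+$ and $z_-$ are
\[
\frac1{2c^2}\int_{-\infty}^xz_-\cdot F\,dy\qquad\mbox{and}\qquad\frac1{2c^2}\int_x^\infty z_+\cdot F\,dy,
\]
respectively. Therefore
\[
m_B=\frac{2B^2}c\iint_{x<y}e^{-2(y-x)}\omega(-x)\,\omega(y)\,dx\,dy .
\]
With $d=1-B^2/2$ we have $\omega=[\frac12(2-\partial_x)^2-d]S$. The double integral thus equals
\[
\Big(S,\big[\tfrac14(2-\partial_x)^3-d\,(2-\partial_x)+d^2(2-\partial_x)^{-1}\big]S\Big)=B+d^2\int_0^\infty\frac{2re^{-2r}}{\sinh Br}\,dr .
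\]
Here we used $\|S\|^2=2/B$, $\|S'\|^2=2B/3$ and $\int S(x)S(x+r)\,dx=2r/\sinh Br$. Expanding in exponentials gives
\begin{equation}
m_B=\frac{2B^3+\frac12(2-B^2)^2\,\zeta(2,\frac12+\frac1B)}{1-B^2}.
\label{mB}
\end{equation}
By convexity, $\zeta(2,\frac12+\frac1B)<B$. So $c\,m_B<2B+\frac12B^5<\frac52$, whereas $c|m_N|>4$. Thus \emph{$0<m_B<-m_N$ for all $0<h<\frac13$.}

\subsection{Large and small separations}

Let $s\to+\infty$, and place the walls $\psi_j$ at their positions in the bubble. Equation (\ref{bubble}) shows that
\[
|\psi_q-\psi_N|\le C\min(1,e^{b}),\qquad |\psi_q-\psi_B|\le C\min(1,e^{-2a}),\qquad \|Z_j-\psi_j'\|=O(e^{-2Bs}).
\]
The essential spectrum of $2\cH_j$ starts at $B^2$, and $\psi_j'$ decays at least at the rate $B$. So $\Lambda_j^\infty$ decays away from its wall at any smaller rate, and in particular at the rate $B/2$. It follows that $\|\cH\Lambda_j^\infty-JZ_j\|=O(e^{-Bs})$. Using (\ref{G}) and $\cH G\cH=\cH$, we get
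\begin{equation}
M_{jk}=2(\Lambda_j^\infty,JZ_k)+O(e^{-Bs})=m_j\delta_{jk}+O(e^{-Bs}).
\label{Minf}
\end{equation}

Next, $c\chi^2S'=2Be^{b}\sech^2(a+\beta)\,[1+O(e^{b/2})]$ for all $x$. We substitute this in (\ref{Om1}), with $b=B(a-2s)$, and use $\int e^{B\xi}\sech^2\xi\,d\xi=\pi B/\sin(\pi B/2)$. This gives
\[
\Omega=\frac{\pi B^3e^{-B\beta}}{\sin(\pi B/2)}\,e^{-2Bs}\,\big[1+O(e^{-Bs})\big].
\]
Equation (\ref{lam}) now applies as $|s|\to\infty$. By (\ref{detM}) it also applies as $s\to0$. This is our second result:
\begin{align}
\lambda&=\frac{2\pi B^3e^{-B\beta}}{\sin(\pi B/2)\sqrt{-m_Nm_B}}\;e^{-2B|s|}\,\big[1+O(e^{-B|s|})\big], &&|s|\to\infty,
\label{large}\\
\lambda&=\kappa|s|\,\big[1+O(s)\big],\qquad \kappa=\frac{2\,\Omega'(0)}{\sqrt{-\det M(0)}}>0, &&s\to0 .
\label{small}
\end{align}
The leading term of (\ref{large}) is the one obtained formally in \cite{BW07}. Equations (\ref{mN}) and (\ref{mB}) make it an explicit function of $h$.

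\section{Interpretation of the eigenfunction}
\label{Interp}

For large $|s|$, the unstable eigenfunction is $\alpha_NZ_N+\alpha_BZ_B+O(\lambda|\alpha|)$. Equations (\ref{secular}), (\ref{lam}) and (\ref{Minf}) give
\[
\frac{\alpha_N}{\alpha_B}\to{\rm sign}(s)\sqrt{\frac{m_B}{-m_N}} .
\]
The walls are therefore displaced in the same direction for $s>0$ and in opposite directions for $s<0$, the Bloch wall by the larger amount. This proves the rule found in \cite{BW07}.

When the walls overlap, their individual displacements are a matter of definition. For a perturbation $(f_1+if_2)e^{i\vartheta}$ we define the leftward displacements by
\begin{equation}
\xi_N=\frac{(f_1,\chi)+2Bc^{-1}(f_2,\chi I)}{c\int\chi^3dx},\qquad \xi_B=-\frac{(f_2,I)}{B\|I\|^2}.
\label{xi}
\end{equation}
On $Z_N$ the pair $(\xi_N,\xi_B)$ equals $(1,0)$. On $Z_B$ it equals $(\epsilon,1)$, where $\epsilon=-B^2c^{-2}\int\chi I^2/\int\chi^3$ tends to zero as $|s|\to\infty$. So (\ref{xi}) has the usual meaning whenever the walls are far apart.

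Let $s\ne0$, and consider the real eigenfunction with $\lambda>0$. We take the product of the first equation (\ref{EV2}) with $\chi^2$ and with $\chi I$, and of the second with $\chi$. Since $K\chi^2=0$ and $K(\chi I)=c\chi S$, we find
\begin{equation}
(f_2,\chi^2)=0,\qquad \lambda\,\xi_N=-\frac{(f_2,\chi)}{2\int\chi^3dx}.
\label{two}
\end{equation}
Also $g\neq0$, for otherwise (\ref{EV2}) would give $f_1=f_2=0$. As $(\varphi,\cH\varphi)=\lambda(\varphi,J\varphi)=0$, the identity (\ref{square}) implies $(f_2,Lf_2)<0$.

Expand $f_2=n_0\hat\chi+n_1\hat I+n_c$, with $n_c$ in the continuous subspace of $L$. The last inequality says that $(n_c,Ln_c)<cn_0^2$. Hence $n_0\ne0$, and by (\ref{key})
\[
(n_c,\chi^2)^2\le\Gamma\,(n_c,Ln_c)<k_0^2n_0^2 .
\]
The first relation in (\ref{two}) reads $n_0k_0+n_1k_1+(n_c,\chi^2)=0$, and so $n_0n_1k_1<0$. By (\ref{Om1}) and (\ref{Om2}), $k_1$ has the sign of $-s$. By (\ref{xi}) and (\ref{two}), $\xi_N\xi_B$ has the sign of $n_0n_1$. We obtain our third result.

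\emph{For every $s\ne0$, the unstable mode of the bubble (\ref{bubble}) satisfies $s\,\xi_N\xi_B>0$.}

Thus a right-handed Bloch wall moves with the N\'eel wall if it is on its right, and against it if it is on its left. Reflection interchanges the two cases for a left-handed wall.

\section{Nonlinear decay of the complex}
\label{Decay}

We consider solutions with $\psi-1\in H^1$. For $\psi=\psi_q+\eta$ we have $\frac12E'(\psi)=\cH\eta+\mathcal N(\eta)$, where $\mathcal N$ consists of quadratic and cubic terms. Since $H^1$ is an algebra, the Cauchy problem is locally well posed, and a solution continues as long as its $H^1$ norm is bounded.

We call a bubble \emph{unstable} if arbitrarily small perturbations of it move a fixed $H^1$ distance away from the whole family $\{\psi_q\}$. A drift of the position or of the separation therefore does not count as instability.

\subsection{Asymmetric bubbles}

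Let $s\neq0$, and let $\varphi$ be the unstable eigenfunction. By section \ref{Count}, the group $U(t)=e^{tJ^{-1}\cH}$ has $H^1$ norm at most $Ce^{\lambda t}$ for $t\ge0$, with $C$ depending on $s$. If $t_0$ is sufficiently negative, the map
\[
\eta\mapsto e^{\lambda t}\varphi+\int_{-\infty}^tU(t-\tau)J^{-1}\mathcal N(\eta(\tau))\,d\tau
\]
is a contraction on the ball $\sup_{t\le t_0}e^{-\lambda t}\|\eta(t)\|_1\le2\|\varphi\|_1$. Its fixed point is a nonstationary solution $\psi=\psi_q+e^{\lambda t}\varphi+O(e^{2\lambda t})$.

The family of bubbles is closed in $1+H^1$ and consists of equilibria. So $\psi(t_0)$ is at a positive distance from it, while $\psi(t)\to\psi_q$ as $t\to-\infty$. Hence $\psi_q$ is unstable.

\subsection{Modulation equations near the symmetric bubble}

At $s=0$ the instability has to come from the nonlinear terms. Instabilities of this kind are known at critical points of the charge or momentum along a branch of solitons \cite{CP,CCP}, where one Jordan chain becomes longer. Here there are two short chains with an indefinite mass matrix. We treat them by the modulation method \cite{Weinstein}. In the rest of this section $M=M(0)$, and $\Lambda_j$ are the generalised eigenvectors of $\psi_0$.

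Let $\psi$ be close to a translate of $\psi_0$. The matrix $(J\Lambda_j,Z_k)=-\frac12M_{jk}$ is invertible. By the implicit function theorem there is a unique decomposition, with $s$ and $\eta$ small,
\begin{equation}
\psi=\psi_q+\eta,\qquad \big(J\Lambda_j(\cdot-x_0),\eta\big)=0,\qquad x_0=\tfrac12(q_N+q_B).
\label{mod}
\end{equation}
We define $p_j=-2(JZ_j,\eta)$, with $Z_j$ taken at $q$. Both $q$ and $p$ are Lipschitz functions of $\psi$, and they are $C^1$ in time along solutions.

First we bound $\eta$. At $q=0$, write
\[
\eta=\sum\alpha_jZ_j-\sum v_j\Lambda_j+\tilde\eta,\qquad \tilde\eta\perp Z_j,\ JZ_j .
\]
Then $p=Mv$ and $(\eta,\cH\eta)=\frac12v\cdot Mv+(\tilde\eta,\cH\tilde\eta)$. The only negative direction of $\cH$ is accounted for by $M$, so $(\tilde\eta,\cH\tilde\eta)\ge C^{-1}\|\tilde\eta\|_1^2$. The constraints (\ref{mod}) give $|\alpha|\le C(|v|+\|\tilde\eta\|)$. Therefore
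\[
(\eta,\cH\eta)\ge C^{-1}\|\eta\|_1^2-C|p|^2 ,
\]
and this inequality persists for small $s$. All bubbles have the same energy $E_0$, and $E-E_0=(\eta,\cH\eta)+O(\|\eta\|_1^3)$. Hence
\begin{equation}
\|\eta\|_1^2\le C\left(|p|^2+|E-E_0|\right).
\label{coer}
\end{equation}

The remainder obeys $J\eta_t=\sum\dot q_kJZ_k+\cH\eta+\mathcal N(\eta)$, where the overdot is $d/dt$. We take the product with $\Lambda_j(\cdot-x_0)$. By (\ref{mod}), the left-hand side contributes $O(|\dot q|\,\|\eta\|_1)$. On the right, $\cH\Lambda_j(\cdot-x_0)=JZ_j+O(s)$. This gives $|\dot q|\le C\|\eta\|_1$ and the first equation below. The product with $Z_j$, which is annihilated by $\cH$, gives the second:
\begin{equation}
M\dot q=p+O\big(|s|\,\|\eta\|_1+\|\eta\|_1^2\big),\qquad \dot p=2\Omega(s)J\dot q+O\big(\|\eta\|_1^2\big).
\label{modeq}
\end{equation}

The matrix $JM^{-1}$ is traceless. By (\ref{detM}) it has the real eigenvalues $\pm(-\det M)^{-1/2}$, with eigenvectors $e_\pm$. Writing $p=p_+e_++p_-e_-$ and recalling (\ref{small}), we obtain
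\begin{subequations}
\label{red}
\begin{align}
\dot s&=\nu_+p_++\nu_-p_-+O\big(|s|\,\|\eta\|_1+\|\eta\|_1^2\big),\\
\dot p_\pm&=\pm\kappa s\,p_\pm+O\big(s^2\|\eta\|_1+\|\eta\|_1^2\big).
\end{align}
\end{subequations}
The constants $\nu_\pm$ cannot both vanish, because the vectors $M^{-1}e_\pm$ span the plane. If $\nu_+=0$, we change the sign of $s$ and interchange the labels $\pm$, which preserves the form of (\ref{red}). After rescaling $e_+$, we may therefore assume that $\nu_+=1$.

\subsection{Escape from the symmetric bubble}

The four functions $J\Lambda_j$, $JZ_j$ are independent. So we can fix an $\eta_*\in H^1$ that satisfies the constraints (\ref{mod}) at $q=0$ and has $p=e_+$. Consider the initial condition
\[
\psi(0)=\psi_0+\delta\,\eta_*,\qquad \delta>0 .
\]
It has $q=0$, $p_+=\delta$, $p_-=0$ and $E-E_0=O(\delta^2)$.

Let $\Delta=\delta+\frac12\kappa s^2$. Suppose that, on some interval starting at $t=0$,
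\begin{equation}
0\le s\le s_*,\qquad |p_+-\Delta|+|p_-|\le C_*\Delta^{3/2}.
\label{boot}
\end{equation}
The constant $C_*$ will be chosen below, and then $s_*$ and $\delta$ are taken so small that $C_*\Delta^{1/2}\ll1$. The constants $C$ in what follows do not depend on $C_*$ or $\delta$.

By (\ref{coer}), $\|\eta\|_1\le C\Delta$, so the decomposition (\ref{mod}) remains valid. By (\ref{red}), $\dot s\ge\Delta/2$. Consequently
\[
\int_0^t\Delta^2\,dt'\le2s\Delta\le C\Delta^{3/2}.
\]
The equation $\dot p_-=-\kappa sp_-+O(\Delta^2)$ is damped, since $s\ge0$. Hence $|p_-|\le C\Delta^{3/2}$. It follows that
\[
\frac d{dt}(p_+-\Delta)=-\kappa\nu_-s\,p_-+O(\Delta^2)=O(\Delta^2),
\]
and so $|p_+-\Delta|\le C\Delta^{3/2}$. If $C_*>2C$, these bounds improve on (\ref{boot}). By continuity, (\ref{boot}) holds until $s$ reaches $s_*$, and throughout this time
\begin{equation}
\dot s=\Delta+O(\Delta^{3/2}),\qquad \|\eta\|_1\le C\Delta,\qquad |x_0|\le Cs .
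\label{law}
\end{equation}
The last bound follows from $|\dot x_0|\le C\Delta\le2C\dot s$.

Integrating (\ref{law}), we find that $s_*$ is reached at the time
\begin{equation}
t_\delta=\int_0^{s_*}\frac{1+O(\Delta^{1/2})}{\Delta}\,ds=\frac\pi{\sqrt{2\kappa\delta}}+O\Big(\ln\frac1\delta\Big).
\label{life}
\end{equation}
At that moment $|p|\ge s_*^2/C$. Since $p$ is Lipschitz and vanishes on the bubbles, the distance from $\psi(t_\delta)$ to the family is bounded below independently of $\delta$. The symmetric bubble is therefore unstable.

The order $\delta^{-1/2}$ cannot be improved. Take any initial condition within a distance $\delta$ of $\psi_0$. It has $|q|+|p|\le C_1\delta$ and $|E-E_0|\le C\delta^2$. As long as $|s|\le\delta^{1/2}$ and $|p|\le2C_1\delta$, Eqs.~(\ref{coer}) and (\ref{modeq}) give
\[
\|\eta\|_1+|\dot q|\le C\delta,\qquad |\dot p|\le C\delta^{3/2}.
\]
So both conditions hold for $|t|\le C^{-1}\delta^{-1/2}$, and during this time $\|\psi-\psi_0\|_1\le C\delta^{1/2}$.

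Finally, we let $\delta\to0$ by a compactness argument of the kind used in \cite{Merle}. The solutions $\psi(t+t_\delta)$ are uniformly bounded in $1+H^1$ on $[-t_\delta,0]$, and their time derivatives are bounded in $H^{-1}$. A subsequence converges locally uniformly in $(x,t)$ and weakly in $H^1$ for each $t\le0$, and the parameters $q$ converge locally uniformly. The limit solves (\ref{NLS2}). It coincides with the strong solution with the same data, because bounded $H^1$ solutions are unique in one dimension.

The limit has $s(0)=s_*$ and inherits (\ref{law}) with $\delta=0$. Thus $\dot s=\frac12\kappa s^2+O(s^3)$, so $s$ stays positive and $s\simeq2/(\kappa|t|)$ as $t\to-\infty$. This completes our fourth result.

\emph{Every bubble is nonlinearly unstable. All perturbations of $\psi_0$ of size $\delta$ remain $O(\delta^{1/2})$ for $|t|\le C^{-1}\delta^{-1/2}$, while the perturbation $\delta\eta_*$ reaches a fixed distance from all bubbles at the time (\ref{life}). Moreover, there is a solution for which $\|\psi(t)-\psi_0\|_1$ is of exact order $1/|t|$ as $t\to-\infty$.}

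\section{Concluding remarks}
\label{Concl}

\subsection{Walls as particles}

In \cite{BW07}, a model of two particles with masses of opposite sign was proposed as a qualitative explanation of the motion of the walls. Without their error terms, Eqs.~(\ref{modeq}) have the same structure:
\[
M\ddot q=2\Omega(s)J\dot q .
\]
They describe a charge on the $(q_N,q_B)$ plane, with an indefinite mass matrix, in the magnetic field $2\Omega=\frac12dP/ds$. A definite mass matrix would make the charge move on circles. An indefinite one turns the circles into hyperbolas, and the cyclotron frequency into the growth rate (\ref{lam}).

The field vanishes on the line $s=0$, which is why the symmetric bubble has no unstable eigenvalue. But a charge that drifts off this line enters an increasing field and accelerates. An eigenvalue computation cannot detect this effect.

\subsection{Conclusions}

We have classified the stability of the Bloch--N\'eel complexes for all separations and all $0<h<\frac13$. Each asymmetric complex has exactly one unstable mode, and this mode obeys the same direction rule at every separation. The asymptotic growth rate of \cite{BW07} has been justified, and the masses in it have been evaluated. The symmetric complex is spectrally stable but nonlinearly unstable, so no motionless bubble is stable.

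The results are local in phase space. They do not say whether the walls eventually separate or merge into a breather. At intermediate separations we have proved the existence and uniqueness of the growth rate, but have no closed formula for it.

\end{document}
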